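\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\erfc{\operatorname{erfc}}
\def\bigO{\mathcal{O}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}

\begin{document}

\title[Divergence and summability of transition region expansions]{Divergence and summability of transition region expansions for distribution functions and their inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition region expansion of the incomplete gamma function and its inversion are the Edgeworth and Cornish--Fisher series of the exponential distribution. We determine the growth of the coefficients of these two series for every distribution with finite moments. Unless the distribution is normal, both series diverge, for every sample size and for every argument outside a set of capacity zero. Their Gevrey order is computed exactly. It is never less than $\frac14$, and its possible values below $\frac12$ are precisely the numbers $\frac12-\frac1{4k}$, $k=1,2,\ldots$. For distributions with an exponential moment we find the exact exponential factor in the growth of the coefficients and, under a smoothness condition, we prove that suitable truncations are exponentially accurate. For a class containing the gamma distribution and all positive definite quadratic forms in centred Gaussian variables, Borel summation returns the distribution function and its quantiles exactly.
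\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Let $X$ be a real random variable with mean $0$, variance $1$ and finite moments of all orders, and let $S_a$ be the sum of $a$ independent copies of $X$. The standard description of the tail probability $U(a,\tau)=\mathbb P(S_a>\tau a^{1/2})$ in its transition region, where $\tau$ is bounded and $a$ is large, is the Edgeworth series
\begin{equation}\label{edge}
U(a,\tau)\sim\tfrac12\erfc\left(2^{-\frac12}\tau\right)+\frac1{\sqrt{2\pi a}}\exp\left(-\frac{\tau^2}2\right)\sum_{n=0}^\infty\frac{C_n(\tau)}{a^{n/2}}.
\end{equation}
The formal solution of $U(a,\tau)=\frac12\erfc(2^{-1/2}\tau_0)$ is the Cornish--Fisher series
\begin{equation}\label{cf}
\tau\sim\tau_0+\sum_{n=0}^\infty\frac{d_n(\tau_0)}{a^{(n+1)/2}}.
\end{equation}
Here $C_n$ and $d_n$ are polynomials of degree at most $3n+2$ determined by the moments of $X$. These two series underlie much of higher-order asymptotic statistics (see, e.g., \cite{Hall,Petrov}).

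For the centred exponential distribution, $U(a,\tau)$ is the normalised incomplete gamma function $Q(a,a+\tau a^{1/2})$, and \eqref{edge} and \eqref{cf} are the expansions of Nemes and Olde Daalhuis \cite[Theorems 1.1 and 1.3]{NOD}. They observed factorial divergence numerically and suggested extensions to other distribution functions. Nemes \cite{Nemes24} then found the large-$n$ behaviour of their $C_n(\tau)$. His proof uses special properties of the gamma function, and he asked for a method that does without them.

In this paper we answer the following questions for an arbitrary $X$. Can \eqref{edge} or \eqref{cf} converge? If not, how fast do they diverge? We then study how much of the distribution function, and of its inverse, the divergent series can recover.

The answers are expressed through one formal power series. Let
\[
K(t)=\log\sum_{j=0}^\infty\frac{\E X^j}{j!}t^j=\frac{t^2}2+\cdots
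\]
be the cumulant series, and define $t(u)=u+\cdots$ by
\begin{equation}\label{tdef}
K(t(u))=\tfrac12u^2 .
\end{equation}
Neither series is assumed to converge. We also put
\[
\psi(u)=\frac{t(u)}u,\qquad \ell(u)=\log\frac{\psi(u)}{\psi(-u)},\qquad \gamma=\limsup_{n\to\infty}\frac{\log\E|X|^n}{n\log n}\in[0,\infty].
\]
A subset of $\mathbb C$ is \emph{polar} if it has logarithmic capacity zero. Such a set has Hausdorff dimension zero, so it meets the real line in a null set. Our principal result is as follows.

\begin{theorem}\label{thm1}
Suppose that $X$ is not normal. Then, for all complex $\tau$ outside a polar set,
\begin{equation}\label{order}
\limsup_{n\to\infty}\frac{\log|C_n(\tau)|}{n\log n}=\limsup_{n\to\infty}\frac{\log|d_n(\tau)|}{n\log n}=s_X,
\end{equation}
where
\[
s_X=\begin{cases}\frac12-\frac1{4k}&\text{if $t(u)$ is an odd polynomial of degree $2k+1$,}\\[2pt]
\max(\gamma,1)-\frac12&\text{otherwise.}\end{cases}
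\]
In particular $s_X\ge\frac14$, and outside this polar set both \eqref{edge} and \eqref{cf} diverge for every value of $a$. Every positive integer $k$ occurs for some $X$.
\end{theorem}

No smoothness is assumed, and no condition on the tails, not even boundedness of $X$, can restore convergence. Some exceptional set is necessary: if $X$ is symmetric, then $C_n(0)=d_n(0)=0$ for all $n$. We do not know whether it is always finite. For the corresponding series for the density there is exactly one more convergent case, the inverse Gaussian distribution and its reflection (see \S\ref{secdens}).

The typical value of $s_X$ is $\frac12$, and on that scale we can be more precise. Let $R\in[0,\infty]$ be the smaller of the radii of convergence of $t(u)$ and $\ell(u)$. Since $t$ converges precisely when $K$ does, $R>0$ if and only if $\E\e^{\delta|X|}<\infty$ for some $\delta>0$.

\begin{theorem}\label{thm2}
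For all complex $\tau$ outside a polar set,
\[
\limsup_{n\to\infty}\left|\frac{C_n(\tau)}{\sqrt{n!}}\right|^{1/n}=\limsup_{n\to\infty}\left|\frac{d_n(\tau)}{\sqrt{n!}}\right|^{1/n}=\frac1R .
\]
If $0<R_1<R$, then $C_n(\tau)$ and $d_n(\tau)$ are $\bigO(R_1^{-n}\sqrt{n!})$, uniformly for bounded complex $\tau$.
\end{theorem}

When the nearest singularities of $t(u)$ come from simple saddle points of $K$, the late terms have an explicit form.

\begin{proposition}\label{prop}
Suppose that $0<R<\infty$ and that $\psi$ extends holomorphically to a disc of radius greater than $R$, cut radially outwards from points $u_1,\ldots,u_J$ of the circle $|u|=R$. Suppose that near $u_j$ it is a convergent power series $\psi_j-\beta_j(1-u/u_j)^{1/2}+\cdots$ in $(1-u/u_j)^{1/2}$ with $\psi_j\beta_j\neq0$, and that $\psi$ has no zeros in $|u|\le R$. Then, for fixed complex $\tau$, as $r\to\infty$,
\[
C_{r-1}(\tau)=\frac{\e^{\tau^2/2}(r/\e)^{r/2}}{2\im\sqrt{2\pi}\,r}\sum_{j=1}^J\sum_\pm\pm\frac{\beta_j}{\psi_j}\left(\frac{\pm\im}{u_j}\right)^r\e^{\mp\im\tau\psi_j\sqrt r+\tau^2(\beta_j^2-\psi_j^2)/4}\,(1+o(1)).
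\]
\end{proposition}

The factors $\exp(\mp\im\tau\psi_j\sqrt r)$ do not appear in the inverse factorial series of \cite{Nemes24}. The gamma distribution is special in that its $t(u)$ vanishes at the branch points.

We turn to the accuracy of the two series. We say that $X$ is of \emph{Thorin type} if $R>0$ and $K'$ extends to a holomorphic map of the upper half-plane into itself. These are the extended generalised gamma convolutions with an exponential moment \cite[Ch.~7]{Bondesson}. They are infinitely divisible, so $a$ may be any positive number. Examples are the standardised gamma, inverse Gaussian, logistic and hyperbolic secant distributions, and all standardised quadratic forms in centred Gaussian variables.

\begin{theorem}\label{thm3}
Suppose that $R>0$ and that $S_a$ has a bounded density for some $a$. Then there is $R_0\in(0,R]$ with the following property. If $0<c<R_0^2$ and the sums in \eqref{edge} and \eqref{cf} are truncated after $\lfloor ca\rfloor$ terms, then both errors are $\bigO(\e^{-ca/2})$ as $a\to+\infty$, uniformly for bounded real $\tau$ and $\tau_0$. If $X$ is of Thorin type, then one may take $R_0=R$.
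\end{theorem}

For finite $R$, the limiting exponent $R^2/2$ is the best that the terms allow. Indeed, by Theorem \ref{thm2}, for non-exceptional $\tau$ and any $c>0$ there are $n,a\to\infty$ with $n\sim ca$ for which the $n$th term has modulus $(c/(\e R^2))^{ca/2}\e^{o(a)}\ge\e^{-R^2a/2+o(a)}$. The last theorem removes the error altogether.

\begin{theorem}\label{thm4}
Suppose that $R>0$, and that for some $\delta>0$ the function $t(u)$ extends holomorphically to the two sectors $|\arg(\pm u)-\frac\pi2|\le\delta$, has no zeros there other than $u=0$, and satisfies $t(u)=\bigO(|u|^2)$ and $1/t(u)=\bigO(1)$ as $u\to\infty$. Then \eqref{edge} and \eqref{cf} are Borel summable. If $X$ is also of Thorin type, then for bounded real arguments and all large $a$ the Borel sums are exactly $U(a,\tau)$ and its inverse. In particular, the inverse is
\begin{equation}\label{borel}
\tau=\tau_0+a\int_0^\infty\e^{-a\zeta}\sum_{n=0}^\infty\frac{d_n(\tau_0)}{\Gamma\left(\frac{n+3}2\right)}\zeta^{\frac{n+1}2}\,\d\zeta ,
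\end{equation}
where the sum is continued analytically along the positive axis.

All these hypotheses hold if $X=\sum_{j=1}^J\lambda_j(Y_j-\alpha_j)$, where the $Y_j$ are independent gamma variables with shapes $\alpha_j$ and unit scale, and $\sum_j\alpha_j\lambda_j\ne0$.
\end{theorem}

Earlier work is reviewed in Section \ref{sec2}. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, Proposition \ref{prop} in Section \ref{sec4}, and Theorems \ref{thm3} and \ref{thm4} in Section \ref{sec5}. Section \ref{sec6} contains examples, including the late terms of the inverse expansion of \cite{NOD}. A lemma that transfers estimates between $C_n$ and $d_n$ is proved in Appendix \ref{appa}.

\section{Historical overview}\label{sec2}

The series \eqref{edge} goes back to Chebyshev and Edgeworth \cite{Edgeworth}. Cram\'er \cite{Cramer28} proved that it is an asymptotic expansion when the modulus of the characteristic function of $X$ stays away from $1$ at infinity; see also \cite[Ch.~VI]{Petrov}. This theory concerns a fixed number of terms. The inverse series is due to Cornish and Fisher \cite{CF}, and Hill and Davis \cite{HD} expressed its general term by Lagrange's formula.

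Cram\'er also showed that the Gram--Charlier series of a distribution function converges if $\E\exp(X^2/4)<\infty$ (see \cite[\S17.6]{Cramer46}). That series is a formal rearrangement of \eqref{edge}, ordered by Hermite polynomials instead of powers of $a^{-1/2}$, and the criterion is sometimes quoted for \eqref{edge} itself. Theorem \ref{thm1} shows that it does not carry over. It is commonly said that the Edgeworth series need not converge. We know of no earlier result showing that it diverges for all non-normal distributions, or giving its rate of divergence in general.

The substitution \eqref{tdef} is classical. It is the basis of the saddlepoint approximations of Daniels \cite{Daniels54} and Lugannani and Rice \cite{LR}, and of Temme's uniform expansions \cite{Temme79,Temme82}. For the exponential distribution, $-u$ is Temme's variable $\eta$. The closest rigidity result known to us is that of Daniels \cite{Daniels80}: the renormalised saddlepoint approximation to the density is exact only for the normal, gamma and inverse Gaussian distributions. Its hypothesis is an exact identity, whereas ours is only a bound on the growth of the coefficients.

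For integrals with saddles, the principle that late terms are governed by the adjacent saddles is due to Dingle \cite{Dingle} and Berry and Howls \cite{BH}. The closest work on late terms in a transition region is \cite{Nemes24}, which treats \eqref{edge} for the exponential distribution. The Bessel and Coulomb expansions, also proposed there for study, are not considered in the present paper.

We borrow two further ideas. The use of potential theory to pass from pointwise to uniform bounds for series with polynomial coefficients goes back to Lelong \cite{Lelong}, and was applied to divergence problems by P\'erez-Marco \cite{PM}. The estimate in Appendix \ref{appa} follows Bender \cite{Bender}. The new step is Lemma \ref{lemrigid}. The Edgeworth coefficients involve only the odd parts of the powers of $t(u)$, so a singularity of $t(u)$ could conceivably cancel out of all of them. The lemma shows that this cannot happen, and that these odd parts also control the growth of $t(u)$.

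\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

Throughout, $\eps=a^{-1/2}$ and $\phi(\tau)=(2\pi)^{-1/2}\e^{-\tau^2/2}$. The letter $A$ denotes positive constants that may change from line to line, and $[u^j]g$ is the coefficient of $u^j$ in $g$. We write the right-hand side of \eqref{edge} as $\sum_{r\ge0}U_r(\tau)\eps^r$, so that $U_0'=-\phi$ and $U_r=\phi\,C_{r-1}$ for $r\geq1$. The coefficients are defined by
\begin{gather}\label{def}
\begin{split}
\exp\left(\eps^{-2}K(\eps w)-\tfrac12w^2\right)&=1+\sum_{r=1}^\infty P_r(w)\eps^r,\\
U_r(\tau)&=\frac1{2\pi\im}\int_{-\infty}^\infty\e^{-v^2/2-\im\tau v}P_r(\im v)\frac{\d v}v\qquad(r\ge1).
\end{split}
\end{gather}
The polynomial $P_r$ is divisible by $w^3$ and has degree at most $3r$, whence $\deg C_n\le3n+2$.

\subsection{A formula for the coefficients}
Put
\[
h(u)=\frac{ut'(u)}{t(u)},\qquad D_m(u)=t(u)^m-t(-u)^m\quad(m\ge1).
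\]

\begin{lemma}\label{lemcoef}
For $r\ge1$,
\begin{equation}\label{Ur}
U_r(\tau)=\frac1{2\pi\im}\int_{-\infty}^\infty\e^{-v^2/2}(\im v)^r\,[u^r]\left(\e^{-\im\tau v\psi(u)}h(u)\right)\frac{\d v}v .
\end{equation}
Moreover, with signs depending only on $m$ and $r$,
\begin{equation}\label{taylor}
[\tau^m]U_r=\pm\frac{(m+r)!!}{2\sqrt{2\pi}\,m\,m!}\,[u^{m+r}]D_m,\qquad U_r(0)=\pm\frac{r!!}{2\sqrt{2\pi}}\,[u^r]\ell .
\end{equation}
The first identity holds for $m\ge1$, $r\ge0$, and the second for $r\ge1$.
\end{lemma}

\begin{proof}
Both sides of \eqref{Ur} depend on finitely many coefficients of $K$, so we may assume that $K$ is a polynomial. Consider
\[
\frac1{2\pi\im}\int\exp\left(\eps^{-2}K(t)-\eps^{-1}\tau t\right)\frac{\d t}t
\]
along a short vertical segment centred at $0$ and indented to the right. Laplace's method with $t=\im\eps v$ gives an asymptotic expansion as $\eps\to0^+$ with the coefficients \eqref{def}. Laplace's method with $t=t(u)$, $u=\im\eps v$, gives one with the coefficients \eqref{Ur}. The two must agree.

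Now expand \eqref{Ur} in powers of $\tau$ and put $j=m+r$. The integral $\int\e^{-v^2/2}v^{j-1}\d v$ equals $\sqrt{2\pi}\,(j-2)!!$ for odd $j$ and vanishes for even $j$. Also
\[
[u^r](\psi^mh)=\frac jm[u^j]t^m\quad(m\ge1),\qquad[u^r]h=r[u^r]\log\psi .
\]
Since $\frac12D_m$ and $\frac12\ell$ are the odd parts of $t^m$ and $\log\psi$, we obtain \eqref{taylor} for $r\ge1$. The case $r=0$ is the Maclaurin series of $U_0$.
\end{proof}

We shall use the elementary inequalities $\sqrt{j!}\le j!!\le\sqrt{(j+1)!}$.

\subsection{Upper bounds}
For $\sigma\ge0$, a formal series $g=\sum g_ju^j$ is \emph{Gevrey-$\sigma$} if
\[
\|g\|=\sum_{j\ge0}|g_j|\lambda^{-j}(j!)^{-\sigma}
\]
is finite for some $\lambda>0$. This norm is submultiplicative, and $\|g-g_0\|\to0$ as $\lambda\to\infty$. Hence the class is closed under products and under composition with functions holomorphic at $g_0$. It is also closed under division by $u$ and, by Lagrange's inversion formula, under reversion. Therefore $t$ is Gevrey-$\sigma$ if and only if the moment series $\e^K$ is, and in that case so are $\psi$ and $\ell$.

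For any $\eta>0$ we have $\binom{m+r+1}m\le(1+\eta)^{r+1}(1+1/\eta)^m$. Thus \eqref{taylor} gives, for bounded $\tau$,
\begin{equation}\label{upper}
|U_r(\tau)-U_r(0)|\le(1+\eta)^{\frac{r+1}2}\sqrt{(r+1)!}\,\sum_{m=1}^\infty\frac{A^m}{\sqrt{m!}}\left|[u^r]\psi^m\right|,
\end{equation}
where $A$ depends only on $\eta$ and the bound for $\tau$. Since $|[u^r]\psi^m|\le\|\psi\|^m\lambda^r(r!)^\sigma$, the sum is $\bigO(\lambda^r(r!)^\sigma)$ whenever $\|\psi\|<\infty$. The value $U_r(0)$ is estimated directly by \eqref{taylor}. We draw three conclusions, each uniform for bounded $\tau$.

First, taking $\sigma=0$ and $1/R<\lambda<1/R_1$, we find $U_r=\bigO(R_1^{-r}\sqrt{r!})$ for $R_1<R$.

Second, if $\sigma>\max(\gamma,1)-1$, then $\e^K$ is Gevrey-$\sigma$, and so $|U_r|\le A^{r+1}(r!)^{\sigma+1/2}$.

Third, let $t$ be an odd polynomial of degree $2k+1\geq3$. Then $\ell=0$, $|[u^r]\psi^m|\le A^m$, and $[u^r]\psi^m=0$ for $m<r/(2k)$. The sum in \eqref{upper} is therefore at most $A^{r+1}(r!)^{-1/(4k)}$, and $|U_r|\le A^{r+1}(r!)^{1/2-1/(4k)}$.

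By Lemma \ref{leminv}, the same bounds hold for $d_{r-1}$. This proves, for every $\tau$, that the upper limits in Theorems \ref{thm1} and \ref{thm2} do not exceed the stated values. It also proves the last assertion of Theorem \ref{thm2}.

\subsection{Recovering $t(u)$ from the coefficients}

\begin{lemma}\label{lemrigid}
Let $s,\lambda>0$, and suppose that $|U_r(\tau)|\le A\lambda^r(r!)^s$ for $|\tau|\le1$ and $r\ge0$.
\begin{itemize}
\item[(i)] If $s\ge\frac12$, then $\gamma\le s+\frac12$.
\item[(ii)] If $s=\frac12$, then $R\ge1/\lambda$.
\item[(iii)] If $s<\frac12$, then $t$ is an odd polynomial of degree at most $1+1/(1-2s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Cauchy's inequality, \eqref{taylor} and $(m+r)!!\ge\sqrt{m!\,r!}$ give
\begin{equation}\label{Dm}
\left|[u^{m+r}]D_m\right|\le A\,m\sqrt{m!}\,\lambda^r(r!)^{s-\frac12},\qquad\left|[u^r]\ell\right|\le A\lambda^r(r!)^{s-\frac12},
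\end{equation}
with $A$ independent of $m$ and $r$. Note that $D_m$ is divisible by $u^m$ and that $D_1=2u+\cdots$. With $E=D_2/D_1=t(u)+t(-u)$ we have
\begin{equation}\label{trec}
t(\pm u)=\tfrac12\left(E(u)\pm D_1(u)\right).
\end{equation}

(i) By \eqref{Dm} and \eqref{trec}, $t$ is Gevrey-$(s-\frac12)$, and hence so is $\e^K$. Thus $\E X^j\le A^{j+1}(j!)^{s+1/2}$ for even $j$, which gives $\gamma\le s+\frac12$.

(ii) The series $\ell$ and all the $D_m$ converge in the disc $|u|<1/\lambda$. So $E$ is meromorphic there, and the identity
\[
2^mD_m=(E+D_1)^m-(E-D_1)^m
\]
holds throughout the disc. Suppose that $E$ has a pole at $u_0$. Since $D_1$ is holomorphic and not identically zero, $D_m\sim mD_1(E/2)^{m-1}$ as $u\to u_0$. For large $m$ the right-hand side has a pole at $u_0$, which is impossible. Hence $E$, and with it $t$, is holomorphic in the disc.

(iii) The hypothesis of (ii) now holds with every $\lambda>0$, so $t$ and $\ell$ are entire. Put $p=2/(1-2s)$. Summing \eqref{Dm} over $r$, we obtain
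\begin{equation}\label{Dgrowth}
|D_m(u)|\le A\,m\sqrt{m!}\,|u|^m\exp(A|u|^p)\qquad(m\ge1,\ u\in\mathbb C).
\end{equation}
Let $T(u)=\max(1,|t(u)|,|t(-u)|)$. The identities $t(\pm u)^mD_1=D_{m+1}-t(\mp u)D_m$ imply
\[
T^{m-1}|D_1|\le|D_{m+1}|+|D_m|+|D_1| .
\]
On the circle $|u|=\rho\ge2$ choose $m=\lceil\rho^p\rceil+1$. By \eqref{Dgrowth}, the right-hand side is at most $(A\rho^{1+p/2})^{m+1}$. By Jensen's formula, the mean of $\log|D_1|$ over the circle is at least $\log(2\rho)>0$. Taking logarithms and averaging, we find
\[
\frac1{2\pi}\int_0^{2\pi}\log^+|t(\rho\e^{\im\theta})|\,\d\theta\le\frac{m+1}{m-1}\log\left(A\rho^{1+p/2}\right)=\left(1+\frac p2\right)\log\rho+\bigO(1).
\]
An entire function with this property is a polynomial, by the Poisson inequality and Liouville's theorem, and its degree is at most $1+p/2$. Finally, $\psi(u)/\psi(-u)=\e^{\ell(u)}$ is a rational function without zeros or poles, so it equals $1$. Thus $t$ is odd.
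\end{proof}

\subsection{Lower bounds}\label{seclower}
We use the following standard facts from potential theory. A countable union of Borel polar sets is polar. If $F$ is compact and not polar, and $\rho>0$, then there is a constant $L\ge1$ such that
\begin{equation}\label{BW}
\max_{|\tau|\le\rho}|g(\tau)|\le L^{\deg g}\max_F|g|
\end{equation}
for all polynomials $g$ (Bernstein's lemma, \cite[Theorem 5.5.7]{Ransford}). Next, let $f_n$ be subharmonic on $\mathbb C$ and locally uniformly bounded above, and let $f=\limsup f_n$. Then the upper semicontinuous regularisation $f^*$ is subharmonic, and $f=f^*$ outside a polar set. If moreover $f\le b<b'$ everywhere, then $f_n\le b'$ on any given compact set for all large $n$ \cite[Theorem 3.4.3]{Ransford}. Here the constant $-\infty$ counts as subharmonic.

Let $g_n$ denote either $C_n$ or $d_n$, and let $s>0$. Suppose that
\begin{equation}\label{pointwise}
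\limsup_{n\to\infty}\left|g_n(\tau)(n!)^{-s}\right|^{1/n}<\infty
\end{equation}
on a non-polar set. Then one of the compact sets
\[
F_j=\{\tau:\ |\tau|\le j,\ |g_n(\tau)|\le j^{n+1}(n!)^s\text{ for all }n\},\qquad j=1,2,\ldots,
\]
is not polar. Since $\deg g_n\le3n+2$, \eqref{BW} gives $|g_n|\le A^{n+1}(n!)^s$ on $|\tau|\le2$. Using Lemma \ref{leminv} if $g_n=d_n$, we see that the hypothesis of Lemma \ref{lemrigid} holds for some $\lambda$.

If $t(u)=u$, then $X$ has the moments of the normal distribution and is therefore normal. So for non-normal $X$, parts (i) and (iii) of Lemma \ref{lemrigid} show that $s\ge s_X$. Consequently, for each rational $s\in(0,s_X)$, the set where \eqref{pointwise} holds is polar. Taking the union of these sets proves \eqref{order}.

We next complete the proof of Theorem \ref{thm2}. If $R=\infty$, the upper bound suffices. If $R=0$, the preceding argument with $s=\frac12$ and Lemma \ref{lemrigid}(ii) shows that \eqref{pointwise} holds only on a polar set. Let $0<R<\infty$ and put $f_n=n^{-1}\log|g_n/\sqrt{n!}|$. These functions are subharmonic and locally uniformly bounded above, and $f=\limsup f_n\le-\log R$ everywhere. A subharmonic function on $\mathbb C$ that is bounded above is constant, so $f^*$ is constant. If $f^*<-\log R$, then there is $\lambda<1/R$ such that $g_n=\bigO(\lambda^n\sqrt{n!})$ on $|\tau|\le2$. This contradicts Lemmas \ref{leminv} and \ref{lemrigid}(ii). Hence $f=-\log R$ outside a polar set.

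\subsection{Every $k$ occurs}
Let $\nu=2k+1$, and consider $t(u)=\nu^{-1}\sin(\nu\arcsin u)$, an odd polynomial of degree $\nu$. The corresponding function is $K(t)=\frac12\sin^2(\nu^{-1}\arcsin\nu t)$. By \cite[Eq.~15.4.12]{DLMF},
\[
B(x):=-K(\im\sqrt x)=\tfrac14\,{}_2F_1\left(-\tfrac1\nu,\tfrac1\nu;\tfrac12;-\nu^2x\right)-\tfrac14 .
\]
Thus $B'(x)=\frac12\,{}_2F_1(1-\frac1\nu,1+\frac1\nu;\frac32;-\nu^2x)$. By Euler's integral, this is a positive multiple of
\[
\int_0^1y^{-1/\nu}(1-y)^{1/\nu-1/2}(1+\nu^2xy)^{-1-1/\nu}\,\d y,
\]
which is completely monotonic for $x>0$. Since $B(0)=0$, Bernstein's theorem gives a random variable $Y\ge0$ with $\E\e^{-xY}=\e^{-B(x)}$. If $Z$ is standard normal and independent of $Y$, then $X=\sqrt{2Y}Z$ has the characteristic function $\e^{K(\im\xi)}$. This is analytic at $\xi=0$, so $X$ has all moments and its cumulant series is $K$. This completes the proof of Theorem \ref{thm1}.

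\section{Proof of Proposition \ref{prop}}\label{sec4}

Choose $R'>R$ so close to $R$ that $\psi$ is bounded and bounded away from zero in the cut disc $|u|\le R'$, and that the local expansions hold along the cuts. Write the coefficient in \eqref{Ur} as a Cauchy integral. As in \cite{FO}, deform the contour into arcs of $|u|=R'$ and loops around the cuts. On the arcs $|\e^{-\im\tau v\psi}|\le\e^{A|v|}$, so they contribute $\bigO(R_2^{-r}\sqrt{r!})$ to $U_r$ for any $R_2\in(R,R')$. This is exponentially smaller than each term of the asserted formula.

For the loop at $u_j$ and the half-line $\pm v>0$, substitute
\[
u=u_j(1-y/r),\qquad v=\pm(\sqrt r+x).
\]
Here $y$ runs over the part $|y|\le r(R'/R-1)$ of the Hankel contour formed by the unit circle and the two sides of $(-\infty,-1]$. For fixed $x$ and $y$, as $r\to\infty$,
\begin{gather*}
\e^{-v^2/2}|v|^{r-1}\sim(r/\e)^{r/2}r^{-1/2}\e^{-x^2},\qquad u^{-r}\sim u_j^{-r}\e^y,\qquad h(u)\sim\frac{\beta_j}{2\psi_j}\sqrt{\frac ry},\\
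\e^{-\im\tau v\psi(u)}\sim\exp\left(\mp\im\tau\psi_j(\sqrt r+x)\pm\im\tau\beta_j\sqrt y\right).
\end{gather*}
We have $|\psi(u)-\psi_j|\le A\sqrt{|y|/r}$ and $1+x/\sqrt r\le\e^{x/\sqrt r}$. Hence, after removal of the factors independent of $x$ and $y$, the integrand is at most
\[
A\exp\left(-\tfrac12x^2+A|x|-|y|/A+A\sqrt{|y|}\right).
\]
The proposition follows by dominated convergence from
\[
\int_{-\infty}^\infty\e^{-x^2+zx}\,\d x=\sqrt\pi\,\e^{z^2/4},\qquad\frac1{2\pi\im}\int_{-\infty}^{(0+)}\e^{y+z\sqrt y}\frac{\d y}{\sqrt y}=\frac{\e^{-z^2/4}}{\sqrt\pi}.
\]

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec5}

In this section $R>0$, and $\tau$ and $\tau_0$ are bounded. We write
\[
U^{[N]}(\tau,\eps)=\sum_{r=0}^NU_r(\tau)\eps^r,\qquad\tau^{[N]}(\tau_0,\eps)=\tau_0+\sum_{r=1}^Nd_{r-1}(\tau_0)\eps^r .
\]

\subsection{Two estimates for truncated series}
Let
\[
G(u,z)=\left(\e^{-z\psi(u)}-1\right)h(u)+\tfrac12\left(h(u)-h(-u)\right).
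\]
Since $\psi h=t'$ and $h(u)-h(-u)=u\ell'(u)$, this function is holomorphic for $|u|<R$, and $|G|\le A\e^{A|z|}$ on each smaller disc. It differs from $\e^{-z\psi}h$ by the even part of $h$, which contributes nothing to \eqref{Ur}. For a path $\mathcal L$ put
\[
I(\mathcal L)=\frac12+\frac1{2\pi\im}\int_{\mathcal L}\e^{-v^2/2}G(\im\eps v,\im\tau v)\frac{\d v}v .
\]
If we expand $G$ in powers of $u$ and integrate term by term over $\mathbb R$, we obtain $\sum_{r\geq0} U_r\eps^r$. By Cauchy's theorem the same is true over $\e^{\im\theta}\mathbb R$ for $|\theta|<\pi/4$.

\begin{lemma}\label{lemcut}
Let $0<R_1<R$, $0<\kappa\le1$, $0<c<\kappa R_1^2$ and $N=\lfloor c|\eps|^{-2}\rfloor$. The following statements hold uniformly for bounded complex $\tau$ and $\tau_0$, as $\eps\to0$ through complex values.
\begin{itemize}
\item[(i)] If $|\theta|<\pi/4$, $\cos2\theta\ge\kappa$ and $\mathcal L=\{v\in\e^{\im\theta}\mathbb R:|\eps v|\le R_1\}$, then
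\[
I(\mathcal L)=U^{[N]}(\tau,\eps)+\bigO(\e^{-N/2}).
\]
\item[(ii)] We have $U^{[N]}\to U_0$, $\partial_\tau U^{[N]}\to-\phi$, $\tau^{[N]}\to\tau_0$, and
\[
U^{[N]}\left(\tau^{[N]}(\tau_0,\eps),\eps\right)=U_0(\tau_0)+\bigO(\e^{-N/2}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $G_N$ be the Taylor polynomial of degree $N$ of $G$ in $u$. Apply Cauchy's inequalities on a circle of radius between $R_1$ and $R$. They show that $A\e^{A|z|}(|u|/R_1)^{N+1}$ bounds $|G-G_N|$ for $|u|\le R_1$, and bounds $|G_N|$ for $|u|\ge R_1$. Hence, for any $\eta>0$,
\begin{align*}
\left|I(\mathcal L)-U^{[N]}\right|&\le A\left(\frac{|\eps|}{R_1}\right)^{N+1}\int_0^\infty\e^{-\kappa x^2/2+Ax}x^N\,\d x\\
&=\bigO\left(\left(\frac{(1+\eta)N|\eps|^2}{\e\kappa R_1^2}\right)^{N/2}\right).
\end{align*}
It remains to choose $\eta$ with $(1+\eta)c\le\kappa R_1^2$.

(ii) Let $|\xi|\le\sqrt\e\,|\eps|$ and $1\le r\le N$. By Theorem \ref{thm2} and Stirling's formula, both $|U_r\xi^r|$ and $|d_{r-1}\xi^r|$ are at most
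\[
Ar^{1/4}\left(r|\eps|^2/R_1^2\right)^{r/2}\le Ar^{1/4}\left(c/R_1^2\right)^{r/2}.
\]
By dominated convergence, $U^{[N]}(\tau,\xi)\to U_0(\tau)$ and $\tau^{[N]}(\tau_0,\xi)\to\tau_0$ uniformly. Cauchy's formula gives the convergence of the derivative. The entire function
\[
\xi\mapsto U^{[N]}\left(\tau^{[N]}(\tau_0,\xi),\xi\right)-U_0(\tau_0)
\]
is therefore uniformly bounded on $|\xi|\le\sqrt\e\,|\eps|$. By the definition of the $d_n$, it vanishes to order at least $N+1$ at $\xi=0$. Schwarz's lemma at $\xi=\eps$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Let $M(t)=\E\e^{tX}$. For small $b>0$ and large $a$, the inversion formula gives
\[
U(a,\tau)=\frac1{2\pi\im}\int_{b-\im\infty}^{b+\im\infty}M(t)^a\e^{-\tau a^{1/2}t}\frac{\d t}t .
\]
For the values of $V>0$ specified below, we deform the line into three pieces: the curve $t(\im y)$, $-V\le y\le V$, indented to the right of $0$; the upward vertical ray from $t_1=t(\im V)$; and the complex conjugate of that ray. The indentation contributes $\frac12$, and the even part of $h$ drops out of the principal value. Therefore
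\begin{equation}\label{split}
U(a,\tau)=I\left([-V/\eps,V/\eps]\right)+\frac1\pi\Im\int_{t_1}^{t_1+\im\infty}M(t)^a\e^{-\tau a^{1/2}t}\frac{\d t}t .
\end{equation}

Consider first the general case, and let $S_{a_0}$ have a bounded density. By Plancherel's theorem, $|M|^{2a_0}$ is integrable on vertical lines close to the imaginary axis. Since $K''(0)=1$, there is $\delta>0$ such that $\Im K'>0$ for $|\Re t|\le\delta$, $0<\Im t\le\delta$. In this rectangle $|M|$ decreases upwards along vertical lines. Because $S_{a_0}$ has a density, $\sup_{y\ge\delta}|M(\im y)|<1$. Also $|M(x+\im y)-M(\im y)|\le\E|\e^{xX}-1|$. Hence there are $\delta_1\in(0,\delta)$ and $q<1$ such that $|M|\le q$ for $|\Re t|\le\delta_1$, $\Im t\ge\delta$.

Choose $R_0\le R$ so small that $\e^{-R_0^2/2}\ge q$ and that $t(\im y)$ lies in the rectangle $|\Re t|\le\delta_1$, $0<\Im t\le\delta$ for $0<y<R_0$. If $V<R_0$, then $|M|\le\e^{-V^2/2}$ on the whole ray. So the last term of \eqref{split} is
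\begin{equation}\label{ray}
\bigO\left(\exp\left(-\tfrac12aV^2+Aa^{1/2}\right)\right).
\end{equation}

Now let $X$ be of Thorin type, so that $M^a=\e^{aK}$ continues to the upper and lower half-planes. The derivative of $t(\im y)$ with respect to $y>0$ is $-y/K'(t(\im y))$, which has positive imaginary part as long as $\Im t(\im y)>0$. Thus $\Im t(\im y)$ increases. Consequently \eqref{split} holds whenever $t$ continues analytically along $[0,\im V]$, and in particular for all $V<R$.

On the ray $t=t_1+\im y$, the function $\Re K$ starts at $-V^2/2$ and has derivative $-\Im K'<0$. Harnack's inequality gives $\Im K'(t)\ge4\omega\,\Im t/|t+\im|^2$, where $\omega=\frac14\Im K'(\im)>0$. Hence $\Im K'\ge\omega/y$ for $y\ge y_1=1+|t_1|$, and
\[
|\e^{aK}|\le\e^{-aV^2/2}\min\left(1,(y_1/y)^{\omega a}\right).
\]
The last term of \eqref{split} is therefore at most
\begin{equation}\label{raythorin}
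\left(\frac{1+|t_1|}{\Im t_1}+\frac1{\omega a}\right)\exp\left(-\tfrac12aV^2+a^{1/2}|\tau||t_1|\right)
\end{equation}
in modulus. So \eqref{ray} holds for all $V<R_0=R$.

In either case, given $c<R_0^2$, take $V=R_1\in(\sqrt c,R_0)$ and $N=\lfloor ca\rfloor$. Then \eqref{split}, \eqref{ray} and Lemma \ref{lemcut}(i) with $\theta=0$ and $\kappa=1$ give $U=U^{[N]}+\bigO(\e^{-N/2})$. This is the assertion for \eqref{edge}.

By Lemma \ref{lemcut}(ii), if $A$ is large enough, then the values of $U(a,\cdot)$ at the two points $\tau^{[N]}\pm A\e^{-N/2}$ lie strictly on opposite sides of $U_0(\tau_0)$. Since $U(a,\cdot)$ is monotonic, every solution of $U(a,\tau)=U_0(\tau_0)$ lies between these points. This is the assertion for \eqref{cf}.

\subsection{Proof of Theorem \ref{thm4}}
We use Watson's theorem in the following form (see, e.g., \cite[Chs.~5 and 6]{Balser}). Let $f$ be holomorphic for small $\eps$ in a sector $|\arg\eps|<\frac\pi4+\delta'$, where $\delta'>0$, and suppose that there
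\begin{equation}\label{watson}
\Big|f(\eps)-\sum_{r<j}f_r\eps^r\Big|\le A^{j+1}\sqrt{j!}\,|\eps|^j\qquad(j\ge0).
\end{equation}
Then $\hat f(\zeta)=\sum f_r\zeta^{r/2}/\Gamma(1+r/2)$ converges for small $\zeta$ and continues along the positive axis with at most exponential growth, and $f(a^{-1/2})=a\int_0^\infty\e^{-a\zeta}\hat f(\zeta)\,\d\zeta$ for large $a$. This is what we mean by Borel summability.

Suppose that $|f_r\eps^r|\le b_r:=A\lambda^r\sqrt{r!}\,|\eps|^r$. To verify \eqref{watson}, it suffices to show that for some $c<1/(4\lambda^2)$,
\begin{equation}\label{cutoff}
f(\eps)=\sum_{r\le N}f_r\eps^r+\bigO(\e^{-N/2}),\qquad N=\lfloor c|\eps|^{-2}\rfloor .
\end{equation}
Indeed, $b_{r+1}/b_r\le\frac12$ for $r<N$, and $b_{r+1}/b_r\ge\lambda\sqrt c$ for $r\ge N$. So the terms with index between $j$ and $N$ have a sum of modulus at most $A^{j+1}b_j$, whichever of $j$ and $N$ is larger. Also $\e^{-N/2}\le A\sqrt{j!}\,(|\eps|^2/c)^{j/2}$.

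We may assume that $\delta$ is small. For $|\arg\eps|<\frac14(\pi+\delta)$, choose $\theta$ with $|\theta|<\frac14(\pi-\delta)$ and $|\theta+\arg\eps|<\frac12\delta$, and define
\[
\mathcal U(\tau,\eps)=I(\e^{\im\theta}\mathbb R).
\]
In the sectors $|\arg(\pm u)-\frac\pi2|\le\frac12\delta$ we have $|\psi(u)|\le A(1+|u|)$, and $h$ grows at most polynomially, by Cauchy's inequality for $t'$. For $|\eps v|\ge R_1$ the integrand is therefore at most
\[
A(1+|v|)^A\exp\left(-\tfrac12\kappa|v|^2+A|v|(1+|\eps v|)\right),\qquad\kappa=\sin(\delta/2).
\]
Thus, for small $\eps$, the integral converges, is independent of $\theta$, and is holomorphic in $(\tau,\eps)$. The part with $|\eps v|\ge R_1$ is $\bigO(\exp(-\frac14\kappa R_1^2|\eps|^{-2}))$. By Lemma \ref{lemcut}(i), $\mathcal U$ satisfies \eqref{cutoff} for all small $c$. Hence it is the Borel sum of \eqref{edge}.

As $\eps\to0$ in the sector, $\mathcal U\to U_0$ locally uniformly in $\tau$, and $U_0'$ has no zeros. By Rouch\'e's theorem, the equation $\mathcal U(\tau,\eps)=U_0(\tau_0)$ has a unique root $\mathcal T(\tau_0,\eps)$ near $\tau_0$. This root is holomorphic in $\eps$ and tends to $\tau_0$. Lemma \ref{lemcut}(ii) gives $\mathcal U(\tau^{[N]},\eps)=U_0(\tau_0)+\bigO(\e^{-N/2})$. Since $\partial_\tau\mathcal U$ is close to $-\phi(\tau_0)$ near $\tau_0$, it follows that $\mathcal T=\tau^{[N]}+\bigO(\e^{-N/2})$. Hence $\mathcal T$ is the Borel sum of \eqref{cf}.

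If $X$ is of Thorin type, let $V\to\infty$ in \eqref{split}. Since $|t_1|=\bigO(V^2)$ and $\Im t_1$ increases, the bound \eqref{raythorin} tends to zero when $a$ is large. Thus $U(a,\tau)=\mathcal U(\tau,a^{-1/2})$, and $\mathcal T$ is the exact inverse.

It remains to check the last assertion. Put $\mu=\sum\alpha_j\lambda_j\neq0$. Then
\[
K(t)=-\mu t-\sum_j\alpha_j\log(1-\lambda_jt),\qquad K'(t)=-\mu+\sum_j\frac{\alpha_j\lambda_j}{1-\lambda_jt},
\]
so $X$ is of Thorin type. Continue $t$ up the imaginary axis as a solution of the differential equation $t'(u)=u/K'(t)$. As before, $\Im t(\im y)$ increases. We have $K(t(\im y))=-y^2/2$, and $K(t)\sim-\mu t$ as $t\to\infty$ in the upper half-plane. Hence the solution exists for all $y>0$, and $|t(\im y)|\sim y^2/(2|\mu|)$.

The rational function $K'$ tends to $-\mu$ at infinity. For large $y$ we therefore have $|u/K'(t)|\le4y/|\mu|$ whenever $|u-\im y|\le y$ and $|t-t(\im y)|\le\frac12|t(\im y)|$. By the existence theorem for holomorphic differential equations, $t$ extends to the disc $|u-\im y|<y/20$ and satisfies $|t-t(\im y)|\le\frac12|t(\im y)|$ there. These extensions agree on overlaps, since they agree on the imaginary axis. Together with a neighbourhood of a compact part of the axis, the discs cover a sector with the required properties. The opposite sector is obtained by complex conjugation.

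\section{Examples}\label{sec6}

\subsection{The incomplete gamma function}
For the centred exponential distribution, $K(t)=-t-\log(1-t)$. By Theorem \ref{thm4}, for large $a$ the solution of $Q(a,x)=\frac12\erfc(2^{-1/2}\tau_0)$ is exactly $x=a+\tau a^{1/2}$, with $\tau$ given by \eqref{borel}.

Nemes \cite[Theorem 1.1]{Nemes24} proved that $C_n(\tau)=\bigO(\Gamma(\frac{n+1}2)(2\pi)^{-n/2})$ and that
\begin{equation}\label{gammalate}
C_{2n}(\tau)=-\frac{\Gamma\left(n+\frac12\right)}{(2\pi)^{n+1}}\left(\sin\left(\left(n+\tfrac12\right)\frac\pi2\right)\exp\left(\frac{\tau^2}2\right)+\bigO\left(n^{-\frac12}\right)\right),
\end{equation}
uniformly for bounded complex $\tau$. By Lemma \ref{leminv} with $s=\frac12$, formula \eqref{gammalate} also holds with $d_{2n}$ in place of $C_{2n}$. The sine has modulus $2^{-1/2}$, so there is no exceptional set in this case. The expansions in \cite[Theorems 1.3 and 1.4]{NOD}, for the inverse function and for the negative zero of $\gamma^*(a,x)$, therefore diverge for all values of their parameters. Here $R=2\sqrt\pi$. By Theorem \ref{thm3}, truncation of the inverse expansion attains an error $\bigO(\e^{-(2\pi-\eta)a})$ for any $\eta>0$.

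\subsection{The hyperbolic secant distribution}
Here $K(t)=-\log\cos t$ and
\[
t(u)=2\arcsin\sqrt{\tfrac12\left(1-\e^{-u^2/2}\right)} .
\]
The nearest singularities are the four square-root branch points with $u_j^2=\pm2\pi\im$, at which $t(u_j)^2=\pi^2$. Thus $R=\sqrt{2\pi}$ and Proposition \ref{prop} applies. For real $\tau$, the additional factors in the late terms have modulus $\exp(\pm\frac12\tau\sqrt{\pi r})$.

\subsection{Densities}\label{secdens}
The Edgeworth series for the density is $-\sum U_r'(\tau)\eps^r$. Suppose that it has a positive radius of convergence for every $\tau$ in a non-polar set. The argument of \S\ref{seclower}, applied to the polynomials $U_r'/\phi$, gives $|U_r(\tau)-U_r(0)|\le A^{r+1}$ for $|\tau|\le1$. This yields the first bound in \eqref{Dm} for every $s>0$. In the proof of Lemma \ref{lemrigid}(iii), the bound for $\ell$ was needed only to show that $t$ is odd. Taking $s<\frac14$, we conclude that $t(u)=u-\frac12bu^2$ for some real $b$. If $b=0$, then $X$ is normal. Otherwise
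\[
K(t)=b^{-2}\left(1-bt-\sqrt{1-2bt}\right),
\]
so $X$ or $-X$ is a standardised inverse Gaussian variable.

Conversely, for these distributions $[u^r]\psi^m=0$ when $m<r$. Then \eqref{upper} and Cauchy's inequality show that the density series converges for bounded $\tau$ and large $a$.

\appendix

\section{Estimates for the inverse series}\label{appa}

Write $W=\sum_{r\ge1}U_r\eps^r$ and $H=\sum_{r\ge1}d_{r-1}\eps^r$. In the local coordinate $y=1-U_0(\tau)$, for which $\partial_y=\phi^{-1}\partial_\tau$, the equation defining \eqref{cf} reads $y=y_0+W$. Its solution satisfies $\tau_0=\tau-H(\tau_0)$. Lagrange's formula, applied to each of these equations, gives the formal identities
\begin{equation}\label{lagrange}
H=\sum_{j=1}^\infty\frac1{j!}\partial_y^{j-1}\left(\frac{W^j}\phi\right),\qquad W=\sum_{j=1}^\infty\frac{(-1)^{j-1}}{j!}\partial_\tau^{j-1}\left(\phi H^j\right)
\end{equation}
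(cf.\ \cite{HD}). The coefficient of $\eps^r$ in $W^j/\phi$ is $\phi^{j-1}$ times a polynomial of degree at most $3r-j$. Each application of $\partial_y$ removes one factor $\phi$ and raises the degree by at most one. Hence $\deg d_n\le3n+2$.

\begin{lemma}\label{leminv}
Let $s,\lambda,\rho>0$ and $w_r=\lambda^r\Gamma(sr)$. If one of the sequences $C_{r-1}$ and $d_{r-1}$ is $\bigO(w_r)$ uniformly on $|\tau|\le\rho+1$, then
\[
d_{r-1}(\tau)-C_{r-1}(\tau)=\bigO(w_{r-1})
\]
uniformly on $|\tau|\le\rho$. In particular, a bound $\bigO(\lambda^n(n!)^s)$ for one of $C_n$ and $d_n$ on the larger disc implies the bound $\bigO(\lambda_1^n(n!)^s)$ for the other on the smaller disc, for every $\lambda_1>\lambda$.
\end{lemma}

\begin{proof}
The sequence $w_r$ is logarithmically convex, and $w_{r-1}/w_r=\bigO(r^{-s})$. Fix an integer $J$ with $s(J-1)\ge1$. By convexity, $w_iw_{r-i}\le w_1w_{r-1}$ for $1\le i\le r-1$, and $w_iw_{r-i}\le w_Jw_{r-J}=\bigO(w_{r-1}/r)$ for $J\le i\le r-J$. Hence there is a constant $L$ such that
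\[
\sum_{i=1}^{r-1}w_iw_{r-i}\le Lw_{r-1}\qquad(r\ge2).
\]
By induction on $j$, the coefficient of $\eps^r$ in $(\sum_{i\geq1} w_i\eps^i)^j$ is at most $L^{j-1}w_{r-j+1}$ for $1\le j\le r$.

Now use the appropriate identity in \eqref{lagrange}, and estimate the derivatives by Cauchy's inequality in the coordinate $y$ or $\tau$. By compactness, this can be done on discs of a fixed radius. For $|\tau|\le\rho$, the terms with $j\ge2$ contribute at most $\sum_{j=2}^rA^jw_{r-j+1}$ to the coefficient of $\eps^r$. Since $w_{i+1}/w_i\to\infty$, this sum is $\bigO(w_{r-1})$, which proves the first assertion. The second follows from $\Gamma(sr)=s^{sr}(r!)^sr^{\bigO(1)}$.
\end{proof}

\end{document}
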